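\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{palatino}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Symmetry of steady Euler flows via the pressure]{Symmetry of compactly
supported steady 2D Euler flows via the level curves of the pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Euler equations; circular flows; pressure; isoperimetric inequality.}
\subjclass[2020]{35B06; 35N25; 35Q31; 76B03.}

\begin{abstract}
D. Ruiz proved that a compactly supported steady solution of the 2D Euler
equations is circular if the set where it does not vanish is an annular domain.
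We give a short and elementary proof of this theorem. The velocity turns exactly
once along each regular level curve of the pressure. Together with the
isoperimetric inequality, this gives an inequality on each such curve, and the
virial identity forces equality on almost all of them. No semilinear equation,
symmetrization or moving plane argument is needed. The same proof covers the
other symmetry theorems of Ruiz for the Euler equations, and it allows us to
remove the interior $C^2$ assumption from his main result.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with compactly supported solutions of the steady Euler
equations in the plane:
\begin{equation}\label{euler}
u\cdot\nabla u=-\nabla p,\qquad \dv u=0 .
\end{equation}

In three dimensions, the first smooth nonzero solution with compact support is
due to Gavrilov \cite{gavrilov}. In the plane, examples are given by the
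\emph{circular} flows
\begin{equation}\label{circular}
u(x)=V(|x-q|)\,(x-q)^\perp,\qquad q\in\R^2,
\end{equation}
and by sums of such flows with disjoint supports. There are also smooth examples
that are not of this kind \cite{efr,ef}, so some hypothesis is needed to obtain
symmetry. Following the work of Hamel and Nadirashvili \cite{hn2} on flows
without stagnation points, Ruiz \cite{ruiz} showed that it is enough for the set
$\{u\neq0\}$ to be an annular domain. Our purpose is to give a simpler proof of
his theorem, which we state in a slightly more general form.

\begin{thmx}\label{thmA}
Let $u:\R^2\to\R^2$ be a compactly supported Lipschitz solution of
\eqref{euler}, and put $\Omega=\{u\neq0\}$. Suppose that:
\begin{enumerate}
\item[(A1)] $\Omega=G\setminus K$, where $G$ is a Jordan domain and $K\subset G$
is either the closure of a Jordan domain or a single point;
\item[(A2)] $u\in C^2(\Omega)$.
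\end{enumerate}
Then $\Omega=\{R_1<|x-q|<R_2\}$ for some $q\in\R^2$ and $0\le R_1<R_2$, and $u$
has the form \eqref{circular}. Moreover, $R_1>0$ unless $K$ is a point.
\end{thmx}

A bounded simply connected $C^0$ domain is a Jordan domain. Hence
Theorem~\ref{thmA} contains the main theorem of \cite{ruiz}, where
$u\in C^1(\R^2)$ and $\Omega$ is a $C^0$ annular domain. It also contains the
result on punctured domains in \cite[Section 6]{ruiz}.

The other two theorems of \cite{ruiz} on \eqref{euler} replace (A1) by a
nondegeneracy condition at the boundary. They are contained in the cases
$k\ge2$ and $k=1$ of the next statement.

\begin{thmx}\label{thmB}
Let $\Omega\subset\R^2$ be a bounded $C^1$ domain, and let $u\in C^2(\Omega)$ be
a solution of \eqref{euler} in $\Omega$ with $u\ne0$ in $\Omega$. Suppose that,
for some integer $k\ge1$:
\begin{enumerate}
\item[(B1)] $u$ is $C^k$ up to the boundary in a neighborhood of
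$\partial\Omega$;
\item[(B2)] at every point of $\partial\Omega$, $\partial_\nu^ju=0$ for
$0\le j<k$ and $\partial_\nu^ku\neq0$.
\end{enumerate}
Then $\Omega$ is an annulus and $u$ has the form \eqref{circular}, where $q$ is
the center of $\Omega$.
\end{thmx}

The proof in \cite{ruiz} first shows that the stream function solves an
equation $-\Delta\phi=f(\phi)$, where $f$ may fail to be Lipschitz at the
boundary values. The main theorem is then deduced from Brock's local symmetry
theorem, which rests on the theory of continuous Steiner symmetrization
\cite{brock0,brock}. The case $k=1$ requires a different argument, by moving
planes, with versions of the Hopf and Serrin lemmas for singular coefficients.
Later results in this direction \cite{wz,dn,der} also rely on continuous Steiner
symmetrization, in some cases combined with moving planes or sliding.

We work with the pressure instead, and the argument can be summarized in a few
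lines. Let $\gamma$ be a regular level curve of $p$, with length $L$ and
enclosed area $A$. By the Euler equations, the direction of $u$ turns along
$\gamma$ at the rate $|\nabla p|/|u|^2$. By (A1), the total turning is $2\pi$.
The Cauchy--Schwarz and isoperimetric inequalities then give
$$
\int_\gamma\frac{|u|^2}{|\nabla p|}\,d\ell\ \ge\ \frac{L^2}{2\pi}\ \ge\ 2A
=\int_\gamma\frac{x\cdot\nabla p}{|\nabla p|}\,d\ell .
$$
Integrating over the levels, we obtain $\int|u|^2\ge\int x\cdot\nabla p$. But
these two integrals are equal for every compactly supported solution. So almost
all level curves of $p$ are circles, and the symmetry follows easily.

The ingredients of this argument come from earlier work. The combination of a
Pohozaev identity with the isoperimetric inequality on level sets is due to
Lions \cite{lions}; see also \cite{kp,serra}. Isoperimetric arguments were used
for Euler flows with vorticity of one sign in \cite{gpsy}, and more recently in
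\cite{fwxz}. When it is applied to the stream function, Lions' method needs a
sign condition on the vorticity. As observed in \cite{ruiz}, this condition
fails in the present problem. The angle of the velocity was used as an unknown
in \cite{hn1}, and its winding number in \cite[Section 2]{ruiz}. The work
closest to ours is that of Gui, Li, Xie and Xu \cite{glxx}. They use identity
\eqref{conj} below and integrate the angle along level curves of the pressure,
in order to bound the total curvature of a flow from below. The virial identity
\eqref{virial} is classical; see for instance \cite{cc}. What appears to be new
here is the observation that Lions' method works on the level curves of the
pressure, where the winding number takes the place of the sign condition.

In Section 2 we reduce Theorem~\ref{thmB} to Theorem~\ref{thmA}. Section 3
contains the proof of Theorem~\ref{thmA} and can be read independently of
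Section 2. In Section 4 we weaken (A2) and comment on the scope of the method.

\medskip

{\bf Notation:} We write $(x_1,x_2)^\perp=(-x_2,x_1)$ and
$\nabla^\perp=(-\partial_2,\partial_1)$. The outer unit normal of a domain is
denoted by $\nu$. On a $C^1$ Jordan curve, $\nu$ is the outer normal of the
enclosed region, $\tau=\nu^\perp$ is the counterclockwise unit tangent, and
$d\ell$ is the arc length.

By a Lipschitz solution we mean that $u$ and $p$ are Lipschitz and that
\eqref{euler} holds almost everywhere. Such a solution has a stream function
$\phi\in C^{1,1}(\R^2)$, with $u=\nabla^\perp\phi$.

Besides Sard's theorem for $C^2$ functions in the plane and the coarea formula,
we use two classical facts about a $C^1$ Jordan curve. The first is the
\emph{isoperimetric inequality}: its length $L$ and enclosed area $A$ satisfy
$L^2\ge4\pi A$, with equality only for circles. The second is the
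\emph{theorem of turning tangents}: the angle of $\tau$ increases by $2\pi$ in
one counterclockwise turn around the curve.

\section{The topology of $\Omega$ in Theorem \ref{thmB}}

Throughout this section we assume the hypotheses of Theorem~\ref{thmB}. The
boundary of $\Omega$ consists of disjoint $C^1$ Jordan curves
$\Gamma_0,\dots,\Gamma_n$. Since $\nabla p=-u\cdot\nabla u$ extends continuously
by zero to $\partial\Omega$, the pressure belongs to $C^1(\overline\Omega)$ and
is constant on each $\Gamma_i$. We extend $p$ by these constants and $u$ by
zero, and obtain a Lipschitz solution in $\R^2$. Its stream function $\phi$
takes a constant value $c_i$ on each $\Gamma_i$.

It only remains to check (A1), that is, $n=1$. In \cite{ruiz} this is done with
the Brouwer degree. We use the gradient flow of $\phi$, a tool which also
appears in \cite{hn1,hn2}.

\begin{lemma}\label{sign}
For each $i$, either $\phi<c_i$ at all points of $\Omega$ close to $\Gamma_i$,
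or $\phi>c_i$ at all such points.
\end{lemma}

\begin{proof}
Suppose that $D^j\phi=0$ on $\partial\Omega$ for some $1\le j\le k$; this is
true for $j=1$. Differentiating along the boundary, we see that the symmetric
form $D^{j+1}\phi$ vanishes there whenever one of its arguments is tangent. Its
only remaining component satisfies
$|\partial_\nu^{j+1}\phi|=|\partial_\nu^ju|$. By (B2) and induction,
$D^j\phi=0$ on $\partial\Omega$ for $1\le j\le k$, and the continuous function
$a=\partial_\nu^{k+1}\phi$ has no zeros on $\partial\Omega$. In particular, $a$
has constant sign on $\Gamma_i$.

If $x\in\Omega$ is close to $\Gamma_i$ and $y\in\Gamma_i$ is a nearest boundary
point, then $x=y-t\nu(y)$ with $t=|x-y|$. Taylor's formula gives
$$
\phi(x)-c_i=\frac{(-t)^{k+1}}{(k+1)!}\,\big(a(y)+o(1)\big)
\quad\text{as }t\to0,
$$
uniformly in $y$, and the lemma follows.
\end{proof}

\begin{proposition}\label{annular}
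Under the hypotheses of Theorem~\ref{thmB}, we have $n=1$.
\end{proposition}

\begin{proof}
Call $\Gamma_i$ a \emph{top} in the first case of Lemma~\ref{sign}, and a
\emph{bottom} in the second. The field $\nabla\phi$ is Lipschitz and vanishes
exactly outside $\Omega$. Hence a solution of $\dot x=\nabla\phi(x)$ starting in
$\Omega$ stays in $\Omega$, and $\phi$ increases strictly along it. Its limit
set as $t\to+\infty$ is a connected set of critical points in
$\overline\Omega$. It therefore lies in a single $\Gamma_i$, which must be a
top.

Given a top $\Gamma_i$, fix a small $\delta>0$ and let $m<c_i$ be the maximum of
$\phi$ on $\{x\in\Omega:\dist(x,\Gamma_i)=\delta\}$. The set
$$
U=\{x\in\Omega:\ \dist(x,\Gamma_i)<\delta,\ \phi(x)>m\}
$$
is open and nonempty, and no trajectory can leave it. Thus a trajectory tends to
$\Gamma_i$ if and only if it enters $U$, and the points of $\Omega$ attracted by
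$\Gamma_i$ form a nonempty open set. As $\Gamma_i$ ranges over the tops, these
sets partition the connected set $\Omega$. So there is exactly one top.
Replacing $\phi$ by $-\phi$, we see that there is exactly one bottom.
\end{proof}

Theorem~\ref{thmB} is therefore a consequence of Theorem~\ref{thmA}.

\section{Proof of Theorem \ref{thmA}}

We now assume the hypotheses of Theorem~\ref{thmA}. Since
$|u\cdot\nabla u|\le C|u|$, the field $u\cdot\nabla u$ is continuous in $\R^2$
if we set it equal to zero outside $\Omega$. Hence
$p\in C^1(\R^2)\cap C^2(\Omega)$, and $\nabla p=\nabla\phi=0$ outside $\Omega$.
Each of the sets $K$ and $\R^2\setminus G$ is a point or the closure of a
connected open set, so $p$ and $\phi$ are constant on each of them. Apart from
these two values, every level set of $p$ or of $\phi$ is a compact subset of
$\Omega$.

\subsection{The angle of the velocity and the level curves of $p$}

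Locally in $\Omega$ we can write $u=|u|(\cos\theta,\sin\theta)$. The gradient
$\nabla\theta=(u_1\nabla u_2-u_2\nabla u_1)/|u|^2$ is well defined in all of
$\Omega$. By \eqref{euler},
$$
-\nabla p=u\cdot\nabla u-u\dv u
=(u_2\partial_2u_1-u_1\partial_2u_2,\ u_1\partial_1u_2-u_2\partial_1u_1)
=|u|^2\nabla^\perp\theta ,
$$
that is,
\begin{equation}\label{conj}
\nabla\theta=\frac{\nabla^\perp p}{|u|^2}\quad\text{in }\Omega .
\end{equation}

\begin{lemma}\label{winding}
Let $\gamma\subset\Omega$ be a $C^1$ Jordan curve. Then
$\int_\gamma\partial_\tau\theta\,d\ell$ equals $2\pi$ if $\gamma$ surrounds $K$,
and equals $0$ otherwise.
\end{lemma}

\begin{proof}
The integral depends only on the homology class of $\gamma$ in $\Omega$. By
(A1), it vanishes if $\gamma$ does not surround $K$, and it has a common value
for all the curves that surround $K$.

To find this value, recall that $\nabla\phi\ne0$ in $\Omega$. So we can choose
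$c\in\phi(\Omega)$ different from the two values of $\phi$ outside $\Omega$, and
any component $\sigma$ of $\{\phi=c\}$ is a $C^1$ Jordan curve in $\Omega$. On
$\sigma$ the field $u$ is tangent and nonzero. By the theorem of turning
tangents, $\int_\sigma\partial_\tau\theta\,d\ell=2\pi$. Hence $\sigma$ surrounds
$K$ and the common value is $2\pi$.
\end{proof}

The next lemma is the main point of the proof.

\begin{lemma}\label{key}
Let $\gamma\subset\Omega$ be a $C^1$ Jordan curve on which $p$ is constant and
$\nabla p\neq0$. Then $\gamma$ surrounds $K$, and
\begin{equation}\label{ineq}
\int_\gamma\frac{|u|^2-x\cdot\nabla p}{|\nabla p|}\,d\ell\ \ge\ 0 .
\end{equation}
If equality holds, then $\gamma$ is a circle and $u$ is tangent to it.
\end{lemma}

\begin{proof}
On $\gamma$ we have $\nabla p=\pm|\nabla p|\,\nu$ with a fixed sign. By
\eqref{conj}, $\partial_\tau\theta=\pm|\nabla p|/|u|^2$ with the same sign.
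Lemma~\ref{winding} then shows that $\gamma$ surrounds $K$, that the sign is
$+$, and that
$$
\int_\gamma\frac{|\nabla p|}{|u|^2}\,d\ell=2\pi .
$$
Let $L$ be the length of $\gamma$ and $A$ the enclosed area. The
Cauchy--Schwarz inequality, the isoperimetric inequality and the divergence
theorem give, in this order,
$$
\int_\gamma\frac{|u|^2}{|\nabla p|}\,d\ell\ \ge\ \frac{L^2}{2\pi}\ \ge\ 2A
=\int_\gamma x\cdot\nu\,d\ell
=\int_\gamma\frac{x\cdot\nabla p}{|\nabla p|}\,d\ell .
$$
This proves \eqref{ineq}.

If equality holds, then $\gamma$ is a circle and
$\partial_\tau\theta=|\nabla p|/|u|^2$ is constant on $\gamma$, hence equal to
$2\pi/L$. Thus $u$ and $\nu$ turn at the same rate along $\gamma$, and the angle
$\alpha$ from $\nu$ to $u$ is constant. Since
$$
\cos\alpha\int_\gamma|u|\,d\ell=\int_\gamma u\cdot\nu\,d\ell
=-\int_\gamma\partial_\tau\phi\,d\ell=0,
$$
we conclude that $\cos\alpha=0$.
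\end{proof}

\subsection{Conclusion of the proof}

We proceed in two steps.

\medskip

{\bf Step 1.} \emph{The field $u$ is tangent to some circle $C\subset\Omega$
that surrounds $K$, and $u\cdot\nabla p=0$ in $\Omega$.}

\medskip

The field $(x\cdot u)\,u$ is Lipschitz and has compact support. By
\eqref{euler}, its divergence is $|u|^2-x\cdot\nabla p$. This gives the virial
identity
\begin{equation}\label{virial}
\int_{\Omega}\big(|u|^2-x\cdot\nabla p\big)\,dx=0 .
\end{equation}
By Sard's theorem, almost every $s\in\R$ is a regular value of $p|_\Omega$
different from the two values of $p$ outside $\Omega$. For such $s$, the set
$\{p=s\}$ is a finite, possibly empty, union of $C^1$ Jordan curves to which
Lemma~\ref{key} applies. The coarea formula turns \eqref{virial} into
$$
\int_{\Omega\cap\{\nabla p=0\}}|u|^2\,dx
+\int_\R\bigg(\int_{\{p=s\}}\frac{|u|^2-x\cdot\nabla p}{|\nabla p|}\,d\ell
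\bigg)ds=0 .
$$
By \eqref{ineq}, equality must hold in Lemma~\ref{key} on every component of
almost every level set. So, for almost every $s$, each component of $\{p=s\}$ is
a circle that surrounds $K$ and to which $u$ is tangent. We call these values
$s$ \emph{good}.

By \eqref{virial}, $\nabla p$ does not vanish identically in $\Omega$. Hence
$p(\Omega)$ contains an interval, and therefore a good value. This provides the
circle $C$.

On the open set $\{x\in\Omega:u\cdot\nabla p\neq0\}$ the function $p$ has no
critical points and takes no good value. The image of this set under $p$ is thus
open and has measure zero, so the set is empty.

\medskip

{\bf Step 2.} \emph{The stream function is radial with respect to the center
$q$ of $C$.}

\medskip

Consider the unit vector field $e=u^\perp/|u|=-\nabla\phi/|\nabla\phi|$ in
$\Omega$. By \eqref{conj} and Step 1,
$$
e\cdot\nabla\theta=\frac{u\cdot\nabla p}{|u|^3}=0 .
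$$
Hence $e$ is constant along its own integral curves. The maximal integral curve
through a point $x\in\Omega$ is therefore a straight segment with endpoints on
$\partial\Omega$. Since $\phi$ is strictly monotone along this segment, one
endpoint belongs to $K$ and the other to $\R^2\setminus G$. So the segment
crosses $C$. At the crossing point $u$ is tangent to $C$ and $e$ is normal to
$C$, so the line containing the segment passes through $q$.

We have shown that $e(x)$ is parallel to $x-q$ for every $x\in\Omega$. Thus
$(x-q)^\perp\cdot\nabla\phi=0$ in $\Omega$, and this also holds outside
$\Omega$, where $\nabla\phi=0$. This proves Step 2.

\medskip

It follows that $u=\nabla^\perp\phi$ has the form \eqref{circular}, and that
$u(q)=0$. The set $\Omega=\{u\neq0\}$ is open, bounded, connected and invariant
under rotations about $q$. Hence $\Omega=\{R_1<|x-q|<R_2\}$ with $R_1\geq0$, and
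$K=\{|x-q|\le R_1\}$. The proof of Theorem~\ref{thmA} is complete. \qed

\section{Final remarks}

The vorticity was never differentiated in the proof, and (A2) was needed only to
apply Sard's theorem to $p$. This leads to the following improvement.

\begin{thmx}\label{thmC}
Theorem~\ref{thmA} remains true if {\rm(A2)} is replaced by
$u\in C^1(\Omega)$. In particular, every compactly supported $C^1$ solution of
\eqref{euler} that satisfies {\rm(A1)} is circular.
\end{thmx}

\begin{proof}
By \eqref{conj}, the continuous field $\nabla p/|u|^2=-\nabla^\perp\theta$ is
divergence free in the sense of distributions in $\Omega$. Therefore
$\Delta p=\nabla(|u|^2)\cdot\nabla p/|u|^2$ is continuous in $\Omega$. The
Calder\'on--Zygmund estimates give $p\in W^{2,r}_{\rm loc}(\Omega)$ for every
$r<\infty$. We now use a theorem of de Pascale \cite{depascale} (see also
\cite{figalli}): if a $C^1$ function on a planar open set belongs to
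$W^{2,r}_{\rm loc}$ for some $r>2$, then its critical values form a null set.
With this in place of Sard's theorem, Section 3 applies without further change.
\end{proof}

The topological hypothesis enters Lemma~\ref{key} through the winding number.
If $u$ turns $m$ times along a closed level curve of $p$, the Cauchy--Schwarz
inequality only gives the lower bound $L^2/(2\pi|m|)$, which is not sufficient
when $|m|\ge2$. This is consistent with the noncircular examples of
\cite{efr,ef}.

Finally, our argument is specific to the plane. In \cite[Sections 5 and 6]{ruiz}
the moving plane method also yields symmetry results for overdetermined
semilinear problems in $\R^N$. These are not needed above, and we do not reprove
them.

\end{document}
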